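\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\restate}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}

\title{Approximate Single Crossing with Independent Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study single-item auctions with interdependent values under $c$-single crossing, a
condition of Eden, Feldman, Fiat, and Goldner (EC'18). It allows a bidder's signal to raise a
rival's value up to $c$ times as much as her own. The central question about this condition
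is whether a truthful mechanism can approximate the optimal welfare within a factor that
depends only on $c$. Unless the valuations are submodular over signals, the known factors
grow with the number of bidders or with the number of signal levels.

We answer the Bayesian form of this question for independent signals and for valuations that
are affine in the bidder's own signal, up to a monotone reparametrization. The slope and the
intercept may depend on all the other signals, so signals may be strong complements. We prove
that there is a Bayesian incentive compatible and ex-post individually rational mechanism
whose winner has at least a $1/c$ fraction of the highest value, at every signal profile and
for every outcome of its coins. The factor $c$ is tight, even for expected welfare with
i.i.d.\ binary signals. We also obtain the factor $\frac{e}{e-1}c$ for identical units, and an
efficient construction when the slopes are polynomially bounded relative to their means.
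\end{abstract}

\section{Introduction}

In many auctions, what an item is worth to one bidder depends on what the others know. A
survey commissioned by one firm is informative to every firm competing for the same mineral
rights, and one dealer's appraisal bears on the resale price faced by all dealers.

The interdependent values model \citep{MW82} describes such situations. Each of $n$ bidders
observes a private signal, and her value is a publicly known function of all the signals. If
each signal affects its owner's value at least as much as any rival's, a condition known as
\emph{single crossing}, then the item can be allocated efficiently and truthfully
\citep{Mas92,DM00}. Without this condition, good news from one bidder may make a rival the
best recipient, and the bidder has a reason to withhold it.

\citet{EFFG18} relax the condition to \emph{$c$-single crossing}, under which the effect on a
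rival may be up to $c$ times the effect on the owner. They obtain a $c$-approximation to the
optimal welfare for two bidders and for binary signals, but their general guarantees are
polynomial in $n$. \citet{Fel26} obtains the factor $O(c\log n)$, as well as a factor that is
independent of $n$ but exponential in the number of signal levels. She poses the existence of
a factor depending only on $c$ as an open problem. All these mechanisms are prior-free and
ex-post truthful.

In this paper, we consider the same question for a seller who knows the distribution of the
signals and asks for Bayesian incentive compatibility. We take the signals to be independent,
so that the seller cannot check one report against the others as in \citet{CM85}. We consider
valuations of the form
\[
 v_i(s)=g_i(s_i)\,w_i(s_{-i})+h_i(s_{-i}),
\]
which we call \emph{own-affine}. This class contains the additively separable valuations, the
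multiplicatively separable valuations, all multilinear valuations, and all valuations over
binary signals. To our knowledge, no factor depending only on $c$ was known for this class
under either notion of truthfulness. We show that the optimal Bayesian factor is exactly $c$.

The proof explains why the factor for binary signals reappears. In the dual of the design
problem, every signal of a bidder is either penalized or rewarded. In our setting this label
does not depend on the other bidders' signals, and two such labels turn out to be as useful as
two signal levels.

Our theorem does not answer the question in its prior-free form, and its incentive guarantee
requires own-affine valuations. The underlying statement about allocation rules,
Lemma~\ref{lm:exist}, holds for all $c$-single-crossing valuations.

Section~\ref{sec:overview} summarizes the results and their proofs, and
Section~\ref{sec:related} discusses related work. Section~\ref{sec:setup} gives the formal
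model. Section~\ref{sec:results} proves the main results, with the proofs of the propositions
deferred to the appendix.

\section{Our results and techniques}\label{sec:overview}

We begin with a short description of the model. Bidder $i$ draws a signal $s_i$ from a finite
ordered set, independently of the other bidders. The seller commits to a mechanism, the
bidders report their signals, and bidder $i$ receives the item with probability $x_i(s)$. We
call bidder $i$ \emph{good} at $s$ if $c\,v_i(s)\ge\max_j v_j(s)$. Our goal is a truthful
mechanism that always selects a good bidder.

For own-affine valuations, suitable payments exist whenever the weighted interim allocation
\[
 X_i(t)=\E_{s_{-i}}\bigl[w_i(s_{-i})\,x_i(t,s_{-i})\bigr]
\]
is nondecreasing in $t$ for every bidder. The task is therefore to choose among the good
bidders so that these $n$ functions are simultaneously monotone.

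\subsection{First attempt: highest value or highest adjusted value}

The simplest rule selects a bidder of highest value. A more careful one, due to
\citet{Fel26}, selects a bidder of highest \emph{adjusted value}
\[
 v_i(s)+(c-1)\bigl(v_i(s)-v_i(0,s_{-i})\bigr),
\]
where $0$ denotes the lowest signal. She proves that this is a truthful $c$-approximation when
the valuations are also submodular over signals. Neither rule works when signals are
complements.

\restate{Proposition~\ref{prop:fail}}{For every $c>1$, there is an own-affine
$c$-single-crossing instance with independent signals in which no payments make either rule
Bayesian incentive compatible.}

The adjustment is meant to protect a winner who raises her report. With complements, the
higher report also increases her rival's adjustment.

\subsection{Next attempt: using ideas of \citet{EFFG18}}

For binary signals, the High-if-possible mechanism of \citet{EFFG18} prefers a good bidder
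whose signal is high. If every good bidder has a low signal, it selects a bidder of highest
value, who must then keep the item when her signal becomes high. The point of their analysis
is that two such obligations never meet at the same profile.

With more signal levels, one could choose a cutoff for each bidder and call her signals low or
high accordingly. This does not address deviations within a class. A high winner may raise her
signal further and make a new bidder good, who may have an obligation of her own. A cutoff
chosen in advance therefore does not suffice.

\subsection{A tight $c$-approximation}

We instead let the dual solution decide which signals count as high.

\restate{Theorem~\ref{thm:main}}{For independent signals and own-affine $c$-single-crossing
valuations, there is a Bayesian incentive compatible and ex-post individually rational
mechanism that always selects a good bidder.}

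Place nonnegative multipliers on the constraints $X_i(t+1)\ge X_i(t)$. The resulting
Lagrangian gives each bidder a score at each profile. By the minimax theorem, it is enough to
show that the highest score of a good bidder, summed over all profiles, is nonnegative.

A bidder's score is a function of her own signal multiplied by a nonnegative function of the
others' signals. We call her signal high or low according to the sign of the first factor.
The two kinds of signals may alternate arbitrarily, but the negative score at a low signal can
always be matched with positive score at larger, high signals.

A profile contributes a negative amount only if all its good bidders are low. We charge this
amount to profiles in which its highest-valued bidder has moved up to a high signal. The
argument for binary signals then shows that no profile is charged through two different
bidders. Hence every profile can pay for the charges it receives.

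The factor cannot be improved, even if we only ask for a guarantee on average.

\restate{Theorem~\ref{thm:tight}}{For every $c\ge1$ and $n\ge2$, there is an own-affine
$c$-single-crossing instance with i.i.d.\ binary signals in which every Bayesian incentive
compatible mechanism obtains at most a $1/c+4/\sqrt n$ fraction of the optimal expected
welfare.}

Corollary~\ref{cor:units} extends the positive result to any number of identical units, with
the factor $\frac{e}{e-1}c$.

\subsection{Efficient construction}

The proof of Theorem~\ref{thm:main} concerns a linear program with a variable for every bidder
and profile. However, the best rule against given multipliers just compares $n$ scores.
Theorem~\ref{thm:compute} uses this to construct a $c/(1-\varepsilon)$-approximation that is
exactly Bayesian incentive compatible with high probability over a sampling stage. Its running
time is polynomial when each slope $w_i$ is at most polynomially larger than its mean.

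\subsection{Related Works}\label{sec:related}

Efficient auctions under single crossing are due to \citet{Mas92} and \citet{DM00}, among
others. \citet{JM01} study the limits of efficient Bayesian implementation with valuations
that are linear in the signals, and \citet{HM11} study second-best efficiency when single
crossing fails. \citet{RT16} give an algorithmic treatment of the model.

Under $c$-single crossing alone, \citet{EFFG18} obtain a deterministic $c(n-1)$-approximation
and a randomized $2c^{3/2}\sqrt n$-approximation. \citet{Fel26} obtains the randomized factors
$2-1/c+c(H_n-H_2)$ and, for $\ell$ signal levels, $c^{\ell-1}+\sum_{j=0}^{\ell-3}c^j$. Here
$H_n$ is the $n$th harmonic number. These two papers are the closest to ours.
Lemma~\ref{lm:persist} is from \citet{EFFG18}, Lemma~\ref{lm:pair} is the idea behind their
mechanism for binary signals, and our lower bound modifies their randomized lower bound.

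Another line of work assumes submodularity over signals in place of single crossing
\citep{EFFGK19,AT21,LSZ22,Fel26}. Own-affine valuations need not satisfy this assumption, as
the product $s_1s_2$ shows.

Our payments follow \citet{Mye81}. Turning incentive constraints into scores by duality is
standard in revenue maximization \citep{CDW16}, as is computing the multipliers by
multiplicative weights \citep{BGM13}. What we add is the charging argument of
Lemma~\ref{lm:charge}, which applies the reasoning for binary signals to the signs of the
scores.

\section{Problem Setup}\label{sec:setup}

\subsection{Interdependent Values}

There is one item and a set $[n]$ of bidders. Bidder $i$ has a private signal
$s_i\in S_i=\{0,1,\dots,k_i\}$. We write $S=\prod_iS_i$ for the set of profiles. Her valuation
$v_i:S\to\mathbb R_{\ge0}$ is public and nondecreasing in every coordinate. The optimal
welfare at $s$ is $V(s)=\max_iv_i(s)$.

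\begin{definition}[$c$-single crossing; \citealp{EFFG18}]
For $c\ge1$, the valuations are \emph{$c$-single crossing} if, for all bidders $i,j$, all
$s_{-i}$, and all $t\le t'$ in $S_i$,
\begin{equation}\label{eq:sc}
 v_j(t',s_{-i})-v_j(t,s_{-i})\le c\,\bigl(v_i(t',s_{-i})-v_i(t,s_{-i})\bigr).
\end{equation}
\end{definition}

\begin{definition}[Own-affine valuations]
The valuations are \emph{own-affine} if each can be written as
$v_i(s)=g_i(s_i)w_i(s_{-i})+h_i(s_{-i})$, where $g_i$ is nondecreasing and $w_i\ge0$.
\end{definition}

By moving $g_i(0)w_i$ into $h_i$, we may assume that $g_i(0)=0$. Then $g_i\ge0$ and
$h_i=v_i(0,\cdot)\ge0$. Every valuation over binary signals is own-affine, with $g_i(t)=t$ and
$w_i=v_i(1,\cdot)-v_i(0,\cdot)$.

\subsection{Interdependent Values with Independent Signals}

Signal $s_i$ is drawn from a known distribution $f_i$ with full support on $S_i$,
independently across bidders. We write $f(s)=\prod_if_i(s_i)$ and
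$f_{-i}(s_{-i})=\prod_{j\ne i}f_j(s_j)$.

A mechanism maps each reported profile $s$ to allocation probabilities $x_i(s)\ge0$ with
$\sum_ix_i(s)\le1$, and to expected payments $p_i(s)$. If bidder $i$ has signal $t$ and reports
$r$ while the others are truthful, her expected utility is
\[
 U_i(t,r)=\E_{s_{-i}}\bigl[x_i(r,s_{-i})\,v_i(t,s_{-i})-p_i(r,s_{-i})\bigr].
\]

\begin{definition}[Incentives]
A mechanism is \emph{Bayesian incentive compatible} (BIC) if $U_i(t,t)\ge U_i(t,r)$ for all
$i,t,r$. It is \emph{interim individually rational} if $U_i(t,t)\ge0$ for all $i,t$. It is
\emph{ex-post individually rational} if, under truthful reports, every bidder's realized
utility is nonnegative.
\end{definition}

Adding the constraints $U_i(t,t)\ge U_i(t,t')$ and $U_i(t',t')\ge U_i(t',t)$ cancels the
payments. Thus every BIC mechanism satisfies
\begin{equation}\label{eq:necessary}
 \E_{s_{-i}}\Bigl[\bigl(x_i(t',s_{-i})-x_i(t,s_{-i})\bigr)
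 \bigl(v_i(t',s_{-i})-v_i(t,s_{-i})\bigr)\Bigr]\ge0.
\end{equation}

A mechanism is an \emph{$\alpha$-approximation} if $\sum_ix_i(s)v_i(s)\ge V(s)/\alpha$ at
every profile $s$. This implies the same bound for expected welfare.

For the extension to several units, it is convenient to allow only a nonempty set
$A\subseteq[n]$ of bidders to win. The other bidders still report their signals, but never win
or pay. A bidder $i\in A$ is a \emph{leader} at $s$ if $v_i(s)=\max_{j\in A}v_j(s)$. The set of
\emph{good} bidders is
\[
 G(s)=\Bigl\{i\in A:\ c\,v_i(s)\ge\max_{j\in A}v_j(s)\Bigr\}.
\]
Every leader is good. Unless stated otherwise, $A=[n]$.

\section{Main Results}\label{sec:results}

We first reduce the design of a mechanism to that of an allocation rule, and record two
consequences of $c$-single crossing. We then prove the main theorem and its tightness, and
finally turn to computation.

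\subsection{Warm-up}

The two rules of Section~\ref{sec:overview} already fail with two bidders.

\begin{proposition}[Highest value and highest adjusted value fail]\label{prop:fail}
For every $c>1$, there is an own-affine $c$-single-crossing instance with independent signals
in which no payments make either rule BIC.
\end{proposition}

The following sufficient condition is Myerson's, with weights.

\begin{proposition}[Payments]\label{prop:pay}
Let the signals be independent and the valuations own-affine. Suppose that
$X_i(t)=\E_{s_{-i}}[w_i(s_{-i})x_i(t,s_{-i})]$ is nondecreasing in $t$ for every $i$, and put
$X_i(-1)=0$. Then any payments whose interim expectations are
\begin{equation}\label{eq:pay}
 P_i(r)=\E_{s_{-i}}\bigl[h_i(s_{-i})x_i(r,s_{-i})\bigr]
 +\sum_{u=0}^{r}g_i(u)\bigl(X_i(u)-X_i(u-1)\bigr)
\end{equation}
make $x$ BIC and interim individually rational. Such payments can be chosen to be nonnegative
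and ex-post individually rational.
\end{proposition}

The next two lemmas hold for all $c$-single-crossing valuations and every eligible set $A$.
The first says that a good bidder remains good when her own signal rises.

\begin{lemma}[\citealp{EFFG18}]\label{lm:persist}
If $i\in G(s)$ and $t\ge s_i$, then $i\in G(t,s_{-i})$.
\end{lemma}

\begin{proof}
Let $q=(t,s_{-i})$. For every $j\in A$, inequality~\eqref{eq:sc} and $v_j(s)\le c\,v_i(s)$ give
\[
 v_j(q)\le v_j(s)+c\bigl(v_i(q)-v_i(s)\bigr)\le c\,v_i(q).\qedhere
\]
\end{proof}

The second concerns two leaders who can reach the same profile by raising their own signals.

\begin{lemma}\label{lm:pair}
Let $q$ be a profile and let $i\ne j$ be bidders in $A$. Let $s=(t,q_{-i})$ with $t\le q_i$,
and let $s'=(t',q_{-j})$ with $t'\le q_j$. If $i$ is a leader at $s$ and $j$ is a leader at
$s'$, then $j\in G(s)$ or $i\in G(s')$.
\end{lemma}

\begin{proof}
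Let $z$ be obtained from $q$ by lowering both signals, to $t$ and $t'$ respectively. We pass
from $z$ to $s$ by raising the signal of $j$, and from $z$ to $s'$ by raising the signal of
$i$. By~\eqref{eq:sc},
\begin{align*}
 v_i(s)-v_i(z)&\le c\bigl(v_j(s)-v_j(z)\bigr),\\
 v_j(s')-v_j(z)&\le c\bigl(v_i(s')-v_i(z)\bigr).
\end{align*}
Adding these inequalities and using $(c-1)(v_i(z)+v_j(z))\ge0$, we get
\[
 v_i(s)+v_j(s')\le c\,v_j(s)+c\,v_i(s').
\]
Hence $v_i(s)\le c\,v_j(s)$ or $v_j(s')\le c\,v_i(s')$. Since $i$ and $j$ are leaders at $s$
and $s'$, the first alternative gives $j\in G(s)$ and the second gives $i\in G(s')$.
\end{proof}

\subsection{$c$-approximation with independent signals}

Fix $c$-single-crossing valuations and an eligible set $A$. Let $\mathcal P$ be the polytope of
allocation rules $x$ for which every $x(s)$ is a probability distribution on $G(s)$.

For each $i\in A$, fix an arbitrary nonnegative function $W_i$ of $s_{-i}$. We will eventually
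take $W_i=w_if_{-i}$, but for now we only need that $W_i$ does not depend on $s_i$. Define
\[
 X_i(t)=\sum_{s_{-i}}W_i(s_{-i})\,x_i(t,s_{-i}),
 \qquad
 \gamma_{i,t}(x)=X_i(t+1)-X_i(t)\quad(0\le t<k_i).
\]
We want an $x\in\mathcal P$ for which every $\gamma_{i,t}(x)$ is nonnegative.

Given multipliers $\lambda_{i,t}\ge0$, put $\lambda_{i,-1}=\lambda_{i,k_i}=0$ and define
\[
 a_i(t)=\lambda_{i,t-1}-\lambda_{i,t},
 \qquad
 b_i(s)=a_i(s_i)\,W_i(s_{-i}).
\]
We call $b_i(s)$ the \emph{score} of $i$ at $s$. Summation by parts gives
\begin{equation}\label{eq:lagrange}
 \sum_{i\in A}\sum_{t=0}^{k_i-1}\lambda_{i,t}\gamma_{i,t}(x)
 =\sum_{i\in A}\sum_{t=0}^{k_i}a_i(t)X_i(t)
 =\sum_{s\in S}\sum_{i\in A}b_i(s)x_i(s).
\end{equation}
Call a signal $t$ of bidder $i$ \emph{low} if $a_i(t)<0$, and \emph{high} if $a_i(t)>0$. We
first match low signals with larger high signals.

\begin{lemma}\label{lm:transport}
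For every $i\in A$, there are numbers $\pi_i(t,t')\ge0$, positive only if $t$ is low, $t'$ is
high, and $t<t'$, such that
\[
 \sum_{t'}\pi_i(t,t')=-a_i(t)\quad\text{for every low }t,
 \qquad
 \sum_{t}\pi_i(t,t')=a_i(t')\quad\text{for every high }t'.
\]
\end{lemma}

\begin{proof}
Scan the signals in increasing order, keeping a store that is initially empty. A low signal
$t$ deposits mass $-a_i(t)$, and a high signal $t'$ withdraws mass $a_i(t')$. The balance after
signal $t$ is
\[
 -\sum_{u\le t}a_i(u)=\lambda_{i,t}\ge0,
\]
so every withdrawal is possible. The final balance is $\lambda_{i,k_i}=0$, so every deposit is
used up. Let $\pi_i(t,t')$ be the mass deposited by $t$ and withdrawn by $t'$.
\end{proof}

Let $x^\lambda\in\mathcal P$ be the rule that selects a good bidder of highest score at each
profile, breaking ties by index. The next lemma is the main step.

\begin{lemma}\label{lm:charge}
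For all multipliers $\lambda\ge0$, we have
$\sum_{i,t}\lambda_{i,t}\gamma_{i,t}(x^\lambda)\ge0$.
\end{lemma}

\begin{proof}
Let $m(s)=\max_{i\in G(s)}b_i(s)$. By~\eqref{eq:lagrange}, we have to show that
$\sum_sm(s)\ge0$. Let $D=\{s:m(s)<0\}$. Since every $W_i$ is nonnegative,
\begin{equation}\label{eq:alllow}
 \text{at a profile in $D$, every good bidder has a low signal.}
\end{equation}

For each $s\in D$, choose one leader $i$ at $s$. She is good, so her signal is low. For every
$t'\in S_i$, let $s$ charge the amount
\[
 \pi_i(s_i,t')\,W_i(s_{-i})
\]
to the profile $(t',s_{-i})$. We say that this charge is made \emph{through} $i$, and we ignore
charges of amount zero. By Lemma~\ref{lm:transport}, the charges made by $s$ add up to
$-b_i(s)$. This is at least $-m(s)$, because $i\in G(s)$.

We claim that all charges received by a profile $q$ are made through the same bidder. Suppose
that $s\in D$ charges $q$ through $i$, and that $s'\in D$ charges $q$ through $j\ne i$. Then
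$q_i$ is a high signal of $i$, and $q_j$ is a high signal of $j$. By Lemma~\ref{lm:pair},
either $j\in G(s)$ or $i\in G(s')$. In the first case, $j$ is good at $s$ and has the high
signal $s_j=q_j$. In the second case, $i$ is good at $s'$ and has the high signal $s'_i=q_i$.
Both cases contradict~\eqref{eq:alllow}, which proves the claim.

Now suppose that $q$ receives a charge through $i$. All its charges come from profiles of the
form $(t,q_{-i})$, so their total is at most
\[
 \sum_t\pi_i(t,q_i)\,W_i(q_{-i})=a_i(q_i)\,W_i(q_{-i})=b_i(q).
\]
Bidder $i$ is a leader at one of these profiles, so $i\in G(q)$ by Lemma~\ref{lm:persist}.
Thus the total received by $q$ is at most $m(q)$. In particular $m(q)>0$, so $q\notin D$.

Comparing the charges made with the charges received gives
\[
 \sum_{s\in D}\bigl(-m(s)\bigr)\le\sum_{q\notin D}m(q),
\]
as required.
\end{proof}

The minimax theorem turns this into a single rule that satisfies all the constraints.

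\begin{lemma}\label{lm:exist}
For any $c$-single-crossing valuations, any eligible set $A$, and any nonnegative weights
$W_i(s_{-i})$, there is a rule $x\in\mathcal P$ for which $X_i$ is nondecreasing for every
$i\in A$.
\end{lemma}

\begin{proof}
If $k_i=0$ for all $i\in A$, there is nothing to prove. Otherwise, let $\Delta$ be the set of
probability distributions on the pairs $(i,t)$ with $i\in A$ and $0\le t<k_i$. Both
$\mathcal P$ and $\Delta$ are nonempty polytopes, and each $\gamma_{i,t}$ is linear. Therefore
\[
 \max_{x\in\mathcal P}\min_{i,t}\gamma_{i,t}(x)
 =\max_{x\in\mathcal P}\min_{\lambda\in\Delta}\sum_{i,t}\lambda_{i,t}\gamma_{i,t}(x)
 =\min_{\lambda\in\Delta}\max_{x\in\mathcal P}\sum_{i,t}\lambda_{i,t}\gamma_{i,t}(x)
 \ge0,
\]
where the inequality is Lemma~\ref{lm:charge}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For independent signals and own-affine $c$-single-crossing valuations, there is a BIC and
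ex-post individually rational mechanism that always selects a good bidder. This holds for
every eligible set $A$. For $A=[n]$, the mechanism is a $c$-approximation.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lm:exist} with $W_i(s_{-i})=w_i(s_{-i})f_{-i}(s_{-i})$. For $i\in A$, the
function $X_i$ is then the one in Proposition~\ref{prop:pay}, and it is nondecreasing. For
$i\notin A$, the function in that proposition is identically zero. The proposition supplies
the payments. The winner is always good because $x\in\mathcal P$.
\end{proof}

The freedom to choose $A$ gives a result for several units. Suppose that there are $\ell$
identical units, and that bidder $i$ wants one unit and values it at $v_i(s)$. The optimal
welfare is then the sum of the $\ell$ highest values.

\begin{corollary}\label{cor:units}
For independent signals, own-affine $c$-single-crossing valuations, and $\ell\le n$ identical
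units, there is a BIC and ex-post individually rational $\frac{e}{e-1}c$-approximation.
\end{corollary}

\begin{proof}
Assign each bidder to one of $\ell$ groups, uniformly and independently, without looking at
the reports. Sell one unit in each nonempty group by Theorem~\ref{thm:main}, with that group as
the eligible set. A bidder can win or pay only in her own group. Thus the mechanism is BIC and
ex-post individually rational for every assignment, and its welfare is at least $1/c$ times the
sum of the highest values in the groups.

Fix a profile and a threshold $\tau\ge0$. Let $r$ be the number of bidders whose values exceed
$\tau$, capped at $\ell$. The expected number of groups containing such a bidder is at least
\[
 \ell\bigl(1-(1-1/\ell)^r\bigr)\ge\ell\bigl(1-e^{-r/\ell}\bigr)\ge(1-1/e)\,r.
\]
The last inequality uses the concavity of $1-e^{-z}$ on $[0,1]$. Integrating over $\tau$ shows
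that the expected sum of the highest values in the groups is at least $1-1/e$ times the optimal
welfare.
\end{proof}

We next show that the factor in Theorem~\ref{thm:main} is tight. We modify the lower bound of
\citet{EFFG18} so that all values vanish once two signals are zero. This lets the relevant
profiles carry almost all the welfare under a product distribution.

\begin{theorem}\label{thm:tight}
For every $c\ge1$ and $n\ge2$, there is an own-affine $c$-single-crossing instance with
i.i.d.\ binary signals in which every BIC mechanism obtains at most a $1/c+4/\sqrt n$ fraction
of $\E[V(s)]$.
\end{theorem}

\begin{proof}
Let $\mathbf 1$ be the profile in which all signals are $1$, and let $z^i$ be the profile in
which only bidder $i$ has signal $0$. Define
\[
 v_j(\mathbf 1)=1+\frac1c,\qquad
 v_i(z^i)=1,\qquad
 v_j(z^i)=\frac1c\quad(j\ne i).
\]
All values are zero at the remaining profiles.

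Consider raising the signal of bidder $i$. If at most one other signal is zero, her value rises
by exactly $1/c$, and every other value rises by an amount in $[0,1]$. Otherwise no value
changes. The valuations are therefore monotone and $c$-single crossing. They are own-affine
because the signals are binary.

Let $\rho=1/\sqrt n$, and choose the common signal distribution so that
$f_i(0)/f_i(1)=\rho$. Apply~\eqref{eq:necessary} to bidder $i$ with $t=0$ and $t'=1$. After
dividing by $f_{-i}(\mathbf 1_{-i})/c$ and dropping the nonpositive terms from profiles with
two zeros, we get
\[
 x_i(z^i)\le x_i(\mathbf 1)+\rho\sum_{j\ne i}x_i(z^j).
\]
Summing over $i$ and using feasibility gives $\sum_ix_i(z^i)\le1+\rho n$.

The welfare is at most $2$ at $\mathbf 1$, and at most $1/c+x_i(z^i)$ at $z^i$. Hence the
expected welfare, divided by $f(\mathbf 1)$, is at most
\[
 2+\rho\Bigl(\frac nc+1+\rho n\Bigr)\le\frac{\sqrt n}{c}+4.
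\]
On the other hand, $\E[V(s)]/f(\mathbf 1)\ge\rho n=\sqrt n$. The ratio is thus at most
$1/c+4/\sqrt n$.
\end{proof}

\subsection{Efficient construction for bounded slopes}

Suppose that the distributions $f_i$ are given explicitly and that we can evaluate $g_i$,
$w_i$, and $h_i$. We count an evaluation, an arithmetic operation, or a draw from some $f_i$ as
one step. Let $k=\max_ik_i\ge1$. Scaling $w_i$ by a positive constant and $g_i$ by its inverse
does not change the valuation. We assume that the slopes are given on a scale where
\begin{equation}\label{eq:kappa}
 0\le w_i\le1
 \qquad\text{and}\qquad
 \E[w_i(s_{-i})]\ge1/\kappa
\end{equation}
for every $i$ and a known $\kappa\ge1$.

\begin{theorem}\label{thm:compute}
Assume the hypotheses of Theorem~\ref{thm:main} and~\eqref{eq:kappa}, and let
$\varepsilon,\delta\in(0,1)$. A randomized algorithm constructs a mechanism that is a
$c/(1-\varepsilon)$-approximation and that, with probability at least $1-\delta$ over the
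construction, is BIC and interim individually rational. Both constructing and running the
mechanism take a number of steps polynomial in $n$, $k$, $\kappa$, $1/\varepsilon$, and
$\log(1/\delta)$.
\end{theorem}

\begin{proof}
Take $A=[n]$ and $W_i=w_if_{-i}$. Dividing the scores at $s$ by $f(s)$ shows that $x^\lambda$
selects a good bidder maximizing
\[
 \frac{a_i(s_i)\,w_i(s_{-i})}{f_i(s_i)}.
\]
It can therefore be evaluated in polynomially many steps. Moreover,
\[
 \gamma_{i,t}(x)=\E_{s_{-i}}\bigl[w_i(s_{-i})\bigl(x_i(t+1,s_{-i})-x_i(t,s_{-i})\bigr)\bigr]
\]
is the mean of a random variable in $[-1,1]$.

We use the following guarantee of the Hedge algorithm \citep{FS97}. For $M$ experts, any
$\eta\in(0,1)$, and any sequence of loss vectors in $[-1,1]^M$, its average loss over a suitable
number $T=O(\eta^{-2}\log(2M))$ of rounds exceeds the average loss of the best expert by at
most $\eta$.

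Set $\eta=\varepsilon/(3\kappa nk)$, and let the experts be the $M\le nk$ pairs $(i,t)$ with
$0\le t<k_i$. In round $r$, Hedge chooses a distribution $\lambda^r$. We give it the loss
vector $\widehat\gamma^r$ of empirical estimates of $\gamma(x^{\lambda^r})$, using
$O(\eta^{-2}\log(2MT/\delta))$ fresh samples for each coordinate. By Hoeffding's inequality and
a union bound, with probability at least $1-\delta$ every estimate is within $\eta$ of its
mean. Assume that this event holds.

Lemma~\ref{lm:charge} gives $\langle\lambda^r,\widehat\gamma^r\rangle\ge-\eta$ in every round.
The guarantee of Hedge then gives $\frac1T\sum_r\widehat\gamma^r_{i,t}\ge-2\eta$ for every
$(i,t)$. Consequently, the rule $\bar x=\frac1T\sum_rx^{\lambda^r}$ satisfies
\[
 \gamma_{i,t}(\bar x)\ge-3\eta\qquad\text{for every }(i,t).
\]

To remove this error, consider the feasible rule $x^\circ_i(s)=s_i/(nk)$. It satisfies
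$\gamma_{i,t}(x^\circ)\ge1/(\kappa nk)$. For $x=(1-\varepsilon)\bar x+\varepsilon x^\circ$, we
obtain
\[
 \gamma_{i,t}(x)\ge-3\eta+\frac{\varepsilon}{\kappa nk}=0.
\]

It remains to compute payments. When bidder $i$ reports $r$, draw a fresh $y\sim f_{-i}$ and
charge her
\[
 h_i(y)\,x_i(r,y)+\sum_{u=0}^rg_i(u)\,w_i(y)\bigl(x_i(u,y)-x_i(u-1,y)\bigr),
\]
where $x_i(-1,y)=0$. This amount may be negative, but its expectation is
exactly~\eqref{eq:pay}. By Proposition~\ref{prop:pay}, the mechanism is BIC and interim
individually rational.

Finally, $\bar x\in\mathcal P$ regardless of the samples. The welfare of $x$ at every profile
$s$ is therefore at least $(1-\varepsilon)V(s)/c$.
\end{proof}

\section{Concluding Remarks}

The most immediate question is whether a Bayesian factor depending only on $c$ is possible for
independent signals without the own-affine assumption. In general, different pairs of own
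signals put different weights on the rivals' signals. The sign of a score can then depend on
the whole profile, and Lemma~\ref{lm:pair} no longer prevents charges through two bidders. It
would also be interesting to know whether own-affine valuations admit the factor $c$ under
ex-post truthfulness. Other directions are to remove the factor $e/(e-1)$ from
Corollary~\ref{cor:units}, to extend it to general matroids, and to remove the dependence on
$\kappa$ from Theorem~\ref{thm:compute}.

\appendix
\section{Remaining Proofs}

\subsection{Proof of Proposition~\ref{prop:fail}}

\begin{proof}
Take two bidders with independent uniform binary signals. Fix $0<\delta<c-1$, and let
\[
 v_1(s)=\delta+s_1s_2,\qquad v_2(s)=c\,s_1s_2.
\]
Raising either signal changes $v_2$ by exactly $c$ times the change in $v_1$. The valuations
are therefore $c$-single crossing, and they are own-affine.

At $(0,1)$, both the values and the adjusted values are $(\delta,0)$, so both rules select
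bidder~1. At $(1,1)$, the values are $(\delta+1,c)$ and the adjusted values are
$(\delta+c,c^2)$. Since $\delta<c-1<c^2-c$, both rules select bidder~2.

Bidder~1's signal affects her value only when $s_2=1$. For $i=1$, $t=0$, and $t'=1$, the left
side of~\eqref{eq:necessary} is thus $-1/2$ under either rule. Hence neither rule can be made
BIC.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pay}}

\begin{proof}
Fix a bidder $i$, and put $d(u)=X_i(u)-X_i(u-1)\ge0$. By independence and the form of $v_i$,
her expected value from reporting $r$ when her signal is $t$ equals
\[
 g_i(t)X_i(r)+\E_{s_{-i}}\bigl[h_i(s_{-i})x_i(r,s_{-i})\bigr].
\]
Subtracting~\eqref{eq:pay} gives
\[
 U_i(t,r)=\sum_{u=0}^{r}\bigl(g_i(t)-g_i(u)\bigr)d(u).
\]
The terms with $u\le t$ are nonnegative, and the terms with $u>t$ are nonpositive. Thus $r=t$
maximizes the sum, and the maximum is nonnegative. This proves BIC and interim individual
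rationality.

For the last assertion, let $B_i(r)=\E_{s_{-i}}[x_i(r,s_{-i})v_i(r,s_{-i})]$. We have
$P_i(r)\ge0$ because $g_i$, $h_i$, and $d$ are nonnegative. We have $P_i(r)\le B_i(r)$ because
$U_i(r,r)\ge0$. Let $\theta_i(r)=P_i(r)/B_i(r)\in[0,1]$, with $\theta_i(r)=0$ if $B_i(r)=0$.

At a reported profile $s$, charge bidder $i$ the amount $\theta_i(s_i)v_i(s)$ if she wins, and
nothing otherwise. Her interim payment for the report $r$ is $\theta_i(r)B_i(r)=P_i(r)$. Under
truthful reports, she never pays more than her realized value.
\end{proof}

\end{document}
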